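\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{The Euclidean four-point property of the quantum Jensen-Shannon divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any four positive matrices, and more generally any four normal positive functionals on a von Neumann algebra, embed isometrically into $\R^3$ when distance is measured by the square root of the quantum Jensen-Shannon divergence. The number four is optimal. We also show that the least distortion of an embedding of the whole $n$-level state space into a Hilbert space is $(\frac12+o(1))\sqrt{\log_2 n}$.
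\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation, goals}
The square root of the classical Jensen-Shannon divergence is a Hilbert space metric \cite{FT}. For the quantum Jensen-Shannon divergence (QJSD), even the triangle inequality was a conjecture for a decade \cite{BH,Lam}. It was proved by Virosztek \cite{Vir} and independently by Sra \cite{Sra21}, in both cases from Sra's theorem on the $S$-divergence \cite{Sra16}. By an argument of Carlen, Lieb, and Seiringer, presented in \cite{Vir}, the resulting metric is a Hilbert space metric on the qubit state space. Zhang \cite{Zha} recently showed that this is false on the cone of $2\times2$ matrices and on the qutrit state space. He also extended the triangle inequality to the positive cone of a $C^*$-algebra with a faithful tracial state.

The triangle inequality says that any three points can be placed isometrically in the Euclidean plane. The results above therefore leave two questions. How many points can always be placed isometrically in a Euclidean space? And how far is the whole state space from being Euclidean?

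We answer both. The answer to the first question is four (Theorem \ref{thm:main}). The proof does not use the triangle inequality, and it applies to the $S$-divergence as well. The result holds on every von Neumann algebra, with no trace assumed (Theorem \ref{thm:vN}); in this generality even the metric property appears to be new. For the second question, we determine the optimal distortion asymptotically, including the constant (Theorem \ref{thm:dist}).

\subsection{Notation, definitions and basic properties}
We write $M_n^+(\C)$ for the positive semidefinite $n\times n$ matrices and $\cS(\C^n)$ for those of unit trace. Let $\eta(x)=x\log x$ and $h(p)=-\eta(p)-\eta(1-p)$. The QJSD and the $S$-divergence are
\begin{align*}
J(A,B)&=\tfrac12\tr\eta(A)+\tfrac12\tr\eta(B)-\tr\eta\left(\tfrac{A+B}{2}\right),\\
\delta(A,B)&=\tr\log\left(\tfrac{A+B}{2}\right)-\tfrac12\tr\log A-\tfrac12\tr\log B,
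\end{align*}
the latter for invertible $A,B$. Both are nonnegative, and $J$ is positively homogeneous. If $P,Q$ are projections of rank $r$ with principal angles $\theta_1,\dots,\theta_r$, then the nonzero eigenvalues of $(P+Q)/2$ are the nonzero numbers among $(1\pm\cos\theta_k)/2$, so
\begin{equation}\label{eq:proj}
J(P,Q)=\sum_{k=1}^r h\left(\frac{1-\cos\theta_k}{2}\right).
\end{equation}

By $(\cM,\tau)$ we mean a von Neumann algebra with a faithful normal tracial state; the main example is $M_n(\C)$ with $\tau=\frac1n\tr$. We put $\|x\|_1=\tau(|x|)$, and define $J_\tau$ and $\delta_\tau$ by replacing $\tr$ with $\tau$. The Fuglede-Kadison determinant $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative on invertible elements \cite{FK}. Hence $\delta_\tau$ is invariant under the congruences $A\mapsto x^*Ax$. We will use the representation
\begin{equation}\label{eq:int}
J_\tau(A,B)=\int_0^\infty\delta_\tau(A+tI,B+tI)\dd t\qquad(A,B\ge0),
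\end{equation}
due to Virosztek \cite{Vir} for matrices and to Zhang \cite{Zha} in general. Indeed, the integral over $[0,T]$ equals $J_\tau(A,B)-J_\tau(A+TI,B+TI)$, and the last term is $O(1/T)$.

Finally, we recall Schoenberg's criterion \cite[Chapter 3]{BCR}. A real symmetric $m\times m$ matrix $(K_{ij})$ with zero diagonal has the form $K_{ij}=|x_i-x_j|^2$ with $x_i\in\R^{m-1}$ if and only if $\sum_{i,j}c_ic_jK_{ij}\le0$ for all $c\in\R^m$ with $\sum_ic_i=0$.

\section{Main result}

\begin{theorem}\label{thm:main}
For any $A_1,\dots,A_4\in M_n^+(\C)$ there are $x_1,\dots,x_4\in\R^3$ such that
$$
\sqrt{J(A_i,A_j)}=|x_i-x_j|\qquad(1\le i,j\le4).
$$
The same holds for $\delta$ on positive definite matrices. On the other hand, both $M_2^+(\C)$ and $\cS(\C^3)$ contain five points which do not embed isometrically into any Hilbert space with respect to $\sqrt J$.
\end{theorem}

In particular, $\sqrt J$ satisfies Ptolemy's inequality, and $J$ satisfies the quadrilateral inequality
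$$
J(A,C)+J(B,D)\le J(A,B)+J(B,C)+J(C,D)+J(D,A).
$$

We will minimize Schoenberg's form over all quadruples and show that its critical points are trivial. The latter is the content of the next lemma. Call $c\in\R^4$ \emph{generic} if $\sum_ic_i=0$ and
$$
\kappa:=\min\Big\{\Big|\sum_{i\in S}c_i\Big|:\ \emptyset\ne S\subsetneq\{1,2,3,4\}\Big\}>0.
$$
In this section the lemma is needed only for $\cN=\cU=M_n(\C)$.

\begin{lemma}\label{lem:rigid}
Let $c$ be generic, and let the von Neumann algebra $\cN$ be a unital subalgebra of an algebra $\cU$. Let $Z_1,\dots,Z_4\in\cN$ be self-adjoint contractions with $Z_4=0$ such that every $W_{ji}=I-Z_jZ_i$ is invertible in $\cU$. If
\begin{equation}\label{eq:crit}
\sum_{i=1}^4c_iZ_i=0\qquad\text{and}\qquad\sum_{i=1}^4c_iW_{ji}^{-1}=0\quad(1\le j\le4),
\end{equation}
then $Z_1=Z_2=Z_3=0$.
\end{lemma}

\begin{proof}
We may assume that $\cN$ is generated by $I$ and the $Z_i$. We first show that they satisfy Clifford relations. Put $a=W_{11}$, $X=W_{12}$ and $Y=W_{13}$. By \eqref{eq:crit},
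$$
c_2X+c_3Y=-(c_1a+c_4I),\qquad c_2X^{-1}+c_3Y^{-1}=-(c_1a^{-1}+c_4I).
$$
Multiplying these equations in both orders gives
$$
c_2c_3(XY^{-1}+YX^{-1})=(c_1^2+c_4^2-c_2^2-c_3^2)I+c_1c_4(a+a^{-1})=c_2c_3(X^{-1}Y+Y^{-1}X).
$$
Since $(XY^{-1}+YX^{-1})X=X(X^{-1}Y+Y^{-1}X)$ and $c_1c_4\neq0$, the element $X$ commutes with $a+a^{-1}$. So it commutes with $(I+a+a^{-1})^{-1}=a(I+a+a^2)^{-1}\in\cN$. Now $0\le a\le I$, and $x\mapsto x/(1+x+x^2)$ is injective on $[0,1]$. By the continuous functional calculus, $X$ commutes with $a$.

This means that $Z_1C=0$ for $C=Z_1^2Z_2-Z_2Z_1^2$. As $C^*=-C$, we also have $CZ_1=0$. Therefore $C^3=C(Z_1^2Z_2-Z_2Z_1^2)C=0$, and so $C=0$. By symmetry in the indices $1,2,3$, every $Z_i^2$ is central in $\cN$. Squaring $c_1Z_1+c_2Z_2=-c_3Z_3$ and its permutations, we see that every $Z_iZ_j+Z_jZ_i$ is central, too.

For $\epsilon>0$ let $p$ be the central projection $\prod_i\mathbf 1_{[0,1-\epsilon]}(Z_i^2)$. Since $I-Z_i^2$ is invertible in $\cU$, its kernel projection is zero, and so $p\uparrow I$ as $\epsilon\downarrow0$. It thus suffices to prove that $pZ_i=0$, and we may assume $p\ne0$. The series $\sum_{k\ge0}p(Z_jZ_i)^k$ converges in norm, and its sum is $pW_{ji}^{-1}$. Hence \eqref{eq:crit} gives
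\begin{equation}\label{eq:series}
\sum_{k=0}^\infty\sum_{i,j}c_ic_j\,p\,s_k^{ij}=0,\qquad\text{where } s_k^{ij}=(Z_iZ_j)^k+(Z_jZ_i)^k.
\end{equation}

Let $\chi$ be a character of the center of $p\cN$. The real symmetric matrix with entries $\frac12\chi(ps_1^{ij})$ is positive semidefinite, because its quadratic form is $x\mapsto\chi(p(\sum_ix_iZ_i)^2)$. Its kernel contains $c$ and $(0,0,0,1)$, so its rank is at most two. Thus there are $z_1,\dots,z_4\in\C$ with $z_4=0$ and $\chi(ps_1^{ij})=2\operatorname{Re}(z_i\bar z_j)$. The recursion
$$
s_{k+1}^{ij}=s_1^{ij}s_k^{ij}-Z_i^2Z_j^2s_{k-1}^{ij}
$$
shows that every $s_k^{ij}$ is central and that $\chi(ps_k^{ij})=2\operatorname{Re}\big((z_i\bar z_j)^k\big)$. Applying $\chi$ to \eqref{eq:series}, we obtain
$$
\sum_{k=0}^\infty\Big|\sum_ic_iz_i^k\Big|^2=0.
$$
So $\sum_ic_iq(z_i)=0$ for every polynomial $q$. Choose $q$ with $q(0)=1$ that vanishes at all nonzero $z_i$. Then $\sum_{i:z_i=0}c_i=0$. Since $z_4=0$ and $c$ is generic, all $z_i$ vanish. Hence $\chi(pZ_i^2)=0$ for every $\chi$, that is, $pZ_i=0$.
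\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a quadruple $\bA=(A_1,\dots,A_4)$ of positive invertible elements and $c\in\R^4$ with $\sum_ic_i=0$, set $\delta_{ij}=\delta_\tau(A_i,A_j)$ and
$$
\Phi(\bA)=-\sum_{i,j}c_ic_j\delta_{ij}=-\sum_{i,j}c_ic_j\,\tau\big(\log(A_i+A_j)\big).
$$
By \eqref{eq:int} and Schoenberg's criterion, the embeddings exist once we know that $\Phi\ge0$. By continuity in $c$, we may assume that $c$ is generic. Steps 1 and 2 are valid for every $(\cM,\tau)$, and they will be used again in Section \ref{sec:vN}.

\step{1} We bound $\Phi$ from below. Put
$$
R_{ij}=(A_i+A_j)^{-1},\qquad V_{ij}=I-2A_j^{1/2}R_{ij}A_j^{1/2},\qquad\varepsilon(\bA)=\max_{i,j}\|V_{ij}\|_1.
$$
Then $V_{ij}=(B-I)(B+I)^{-1}$ with $B=A_j^{-1/2}A_iA_j^{-1/2}$. So $V_{ij}$ is a self-adjoint contraction, and $\varepsilon(\bA)\le1$. We claim that
\begin{equation}\label{eq:almost}
\delta_{ij}\le\delta_{ik}+\delta_{kj}+\varepsilon(\bA)\qquad\text{for all }i,j,k.
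\end{equation}
After congruence by $A_k^{-1/2}$, which does not change any $V_{lk}$, we may assume that $A_k=I$. Then $V_{lk}$ equals $Z_l:=(A_l-I)(A_l+I)^{-1}$, and
\begin{equation}\label{eq:cayley}
I-Z_jZ_i=2(A_j+I)^{-1}(A_i+A_j)(A_i+I)^{-1}.
\end{equation}
Taking determinants and using Jensen's inequality, we get
$$
\delta_{ij}-\delta_{ik}-\delta_{kj}=\log\Delta(I-Z_jZ_i)\le\log\|I-Z_jZ_i\|_1\le\|Z_i\|_1,
$$
which proves \eqref{eq:almost}.

It follows that $d_{ij}=\delta_{ij}+\varepsilon(\bA)$ for $i\ne j$, with $d_{ii}=0$, is a pseudometric. Every pseudometric on four points is a nonnegative combination of cuts \cite{DL}:
$$
d_{ij}=\sum_S\lambda_S|\mathbf 1_S(i)-\mathbf 1_S(j)|,\qquad\lambda_S\ge0,
$$
where $S$ runs over the nonempty proper subsets of $\{1,2,3,4\}$. Therefore
\begin{equation}\label{eq:coercive}
\Phi(\bA)+|c|^2\varepsilon(\bA)=-\sum_{i,j}c_ic_jd_{ij}=2\sum_S\lambda_S\Big(\sum_{i\in S}c_i\Big)^2\ge2\kappa^2\max_{i,j}\delta_{ij}.
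\end{equation}
In particular, $\Phi$ is bounded below. Moreover,
$$
\delta_\tau(A,I)=\tau\big(\log\cosh(\tfrac12\log A)\big)\ge\tfrac12\|\log A\|_1-\log2.
$$
So the norms $\|\log A_i\|_1$ are bounded on any set of quadruples on which $A_4=I$ and $\Phi$ is bounded.

\step{2} We compute the critical point equations. Let $H$ be self-adjoint, and replace $A_j$ by $A_j^{1/2}e^{sH}A_j^{1/2}$. The derivative of $\Phi$ at $s=0$ is
\begin{equation}\label{eq:grad}
-2c_j\,\tau\Big(HA_j^{1/2}\sum_ic_iR_{ij}A_j^{1/2}\Big)=c_j\,\tau\Big(H\sum_ic_iV_{ij}\Big).
\end{equation}
Now let $A_4=I$, $Z_i=(A_i-I)(A_i+I)^{-1}$ and $W_{ji}=I-Z_jZ_i$. Then $Z_i=I-2R_{i4}$, and by \eqref{eq:cayley},
$$
W_{ji}^{-1}=\tfrac12(A_i+I)R_{ij}(A_j+I)=\tfrac12\big(I+(I-A_j)R_{ij}\big)(A_j+I).
$$
Consequently,
\begin{equation}\label{eq:translate}
\sum_ic_iZ_i=-2\sum_ic_iR_{i4},\qquad\sum_ic_iW_{ji}^{-1}=\tfrac12(I-A_j)\Big(\sum_ic_iR_{ij}\Big)(A_j+I).
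\end{equation}

\step{3} Let $\cM=M_n(\C)$. By Step 1, the sublevel sets of $\Phi$ on $\{A_4=I\}$ are compact, so $\Phi$ has a minimizer there. By congruence invariance, it is a minimizer among all quadruples. Hence \eqref{eq:grad} vanishes for all $H$ and all four indices $j$, that is, $\sum_ic_iR_{ij}=0$. By \eqref{eq:translate} and Lemma \ref{lem:rigid}, every $A_i$ equals $I$. The minimum of $\Phi$ is therefore $0$.

\step{4} It remains to exhibit five points. Let $A_1,A_2,A_3$ be the projections onto three lines in $\R^2$ at mutual angles $\pi/3$, and let $A_4=0$, $A_5=I$. For distinct $i,j\le3$ we have
\begin{gather*}
J(A_i,A_j)=h(\tfrac14)=2\log2-\tfrac34\log3,\\
J(A_i,A_4)=J(A_i,A_5)=\tfrac12\log2,\qquad J(A_4,A_5)=\log2.
\end{gather*}
With $c=(2,2,2,-3,-3)$ this gives
$$
\sum_{i,j=1}^5c_ic_jJ(A_i,A_j)=6\log\frac{32}{27}>0,
$$
so Schoenberg's criterion fails. The qutrit states $\rho_i=tA_i\oplus(1-t\tr A_i)$ satisfy $J(\rho_i,\rho_j)=tJ(A_i,A_j)+O(t^2)$, so it fails for them as well when $t>0$ is small.
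\end{proof}

The failure of isometric embeddability on these two spaces is Zhang's theorem \cite{Zha}, and a numerical five-point example for $\delta$ is given in \cite{Sra16}. Step 4 is included as an exact certificate that four cannot be improved.

\section{The von Neumann algebra case}\label{sec:vN}

For normal positive functionals $\varphi,\psi$ on a von Neumann algebra, let $S(\varphi,\psi)$ be Araki's relative entropy, and define
$$
J(\varphi,\psi)=\tfrac12S\left(\varphi,\tfrac{\varphi+\psi}2\right)+\tfrac12S\left(\psi,\tfrac{\varphi+\psi}2\right).
$$
We use the following standard facts \cite[Chapter 5]{OP}. The quantity $J(\varphi,\psi)$ is finite and nonnegative, and it vanishes only for $\varphi=\psi$. It equals $J_\tau(A,B)$ if $\varphi$ and $\psi$ have bounded densities $A$ and $B$ with respect to $\tau$. It is unchanged by restriction to a corner that supports both functionals, and by composition with a normal conditional expectation onto the algebra. Finally, it has the \emph{martingale property}: if an increasing sequence of subalgebras generates the algebra, then the divergences of the restrictions converge to $J(\varphi,\psi)$.

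\begin{theorem}\label{thm:vN}
For any normal positive functionals $\varphi_1,\dots,\varphi_4$ on a von Neumann algebra, there are $x_1,\dots,x_4\in\R^3$ with $\sqrt{J(\varphi_i,\varphi_j)}=|x_i-x_j|$ for all $i,j$. In particular, $\sqrt J$ is a metric on the normal positive functionals.
\end{theorem}

\begin{proof}
We first treat bounded densities, where the task is to replace the compactness used in Step 3 above.

\step{1} We show that $\Phi\ge0$ for every $(\cM,\tau)$ and every generic $c$. The positive invertible elements form a complete space under the Thompson metric $\|\log(A^{-1/2}BA^{-1/2})\|$, which is congruence invariant \cite{Tho}. We give quadruples the corresponding maximum metric $d$. The function $\Phi$ is continuous and bounded below. By Ekeland's variational principle \cite{Eke}, there are quadruples $\bA^{(m)}$ such that
$$
\Phi(\bA^{(m)})\le\inf\Phi+\tfrac1m,\qquad\Phi(\mathbf B)\ge\Phi(\bA^{(m)})-\tfrac1m\,d(\mathbf B,\bA^{(m)})\quad\text{for all }\mathbf B.
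$$
We may take $A_4^{(m)}=I$. The distance from $A_j$ to $A_j^{1/2}e^{sH}A_j^{1/2}$ is $|s|\|H\|$. Thus \eqref{eq:grad} and the consequence of \eqref{eq:coercive} noted above give
\begin{equation}\label{eq:ekeland}
\Big\|\sum_ic_iV_{ij}^{(m)}\Big\|_1\le\frac1{m|c_j|},\qquad\sup_m\big\|\log A_i^{(m)}\big\|_1<\infty.
\end{equation}

Let $\mu_t(x)$, $t>0$, be the generalized singular numbers of $x\in\cM$ \cite{FaK}. They satisfy
$$
\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad\mu_{s+t}(xy)\le\mu_s(x)\mu_t(y),\qquad\|x\|_1=\int_0^1\mu_t(x)\dd t.
$$
Fix a free ultrafilter $\omega$. Let $\cT$ be the algebra of sequences $(x_m)$ in $\cM$ with $\sup_m\mu_t(x_m)<\infty$ for all $t>0$. Let $\cT_0\subset\cT$ be the ideal of those with $\lim_\omega\mu_t(x_m)=0$ for all $t>0$, and put $\cU=\cT/\cT_0$. A norm bounded sequence lies in $\cT_0$ exactly when $\lim_\omega\|x_m\|_1=0$. So the image of the bounded sequences in $\cU$ is the tracial ultrapower $\cN=\cM^\omega$, which is a von Neumann algebra.

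For positive invertible $A$ we have $\mu_t(A^{\pm1})\le\exp(\|\log A\|_1/t)$, and $0\le R_{ij}\le A_j^{-1}$. By \eqref{eq:ekeland}, the sequences formed by $A_i^{\pm1}$, $A_i^{\pm1/2}$ and $R_{ij}$ therefore belong to $\cT$, and hence so do those formed by $W_{ji}^{-1}$. We denote their classes in $\cU$ by the same letters. The classes $Z_i$ are self-adjoint contractions in $\cN$.

In $\cU$ we have $\sum_ic_iV_{ij}=0$ by \eqref{eq:ekeland}, and hence $\sum_ic_iR_{ij}=0$. By \eqref{eq:translate}, Lemma \ref{lem:rigid} applies and gives $Z_i=0$. Thus $A_i-I=Z_i(A_i+I)=0$, so $R_{ij}=\frac12I$ and $V_{ij}=0$ in $\cU$. This means that $\lim_\omega\varepsilon(\bA^{(m)})=0$. Now \eqref{eq:coercive} yields $\inf\Phi=\lim_\omega\Phi(\bA^{(m)})\ge0$.

By \eqref{eq:int} and continuity in $c$, we conclude that
\begin{equation}\label{eq:cnd}
\sum_{i,j=1}^4c_ic_jJ(\varphi_i,\varphi_j)\le0\qquad\text{whenever }\sum_ic_i=0,
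\end{equation}
provided that the $\varphi_i$ have bounded densities with respect to $\tau$.

\step{2} Let $\varphi_1,\dots,\varphi_4$ be arbitrary normal positive functionals on $(\cM,\tau)$. Let $e_m$ be the spectral projection of the density of $\sum_i\varphi_i$ for the interval $[0,m]$. The subalgebras $e_m\cM e_m\oplus\C(I-e_m)$ increase and generate $\cM$, and the restrictions of the $\varphi_i$ to them have bounded densities. So \eqref{eq:cnd} follows from the martingale property.

\step{3} Let $\cM$ be any von Neumann algebra. Passing to the corner given by the support of $\sum_i\varphi_i$, we may assume that $\cM$ has a faithful normal state. Haagerup's reduction theorem \cite[Theorem 2.1]{HJX} then provides a von Neumann algebra $\mathcal R\supset\cM$, a normal conditional expectation $E\colon\mathcal R\to\cM$, and an increasing sequence of subalgebras $\mathcal R_k$ generating $\mathcal R$, each of which has a faithful normal tracial state. By Step 2, inequality \eqref{eq:cnd} holds for the restrictions of the functionals $\varphi_i\circ E$ to $\mathcal R_k$. By the martingale property it holds for the $\varphi_i\circ E$, and hence for the $\varphi_i$. Schoenberg's criterion finishes the proof.
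\end{proof}

Passing to the bidual, the theorem covers the positive functionals on any $C^*$-algebra. The number four is optimal on every noncommutative von Neumann algebra. Indeed, such an algebra has a corner of the form $M_2(\C)\otimes\cN$, and tensoring with a fixed normal state of $\cN$ reproduces the five-point example.

\section{The case of many points}

For $\mathcal X\subset M_n^+(\C)$, the Hilbert space distortion $\dist(\mathcal X)$ is the infimum of the numbers $D$ for which some map $F$ from $\mathcal X$ to a real Hilbert space satisfies
\begin{equation}\label{eq:bilip}
J(A,B)\le\|F(A)-F(B)\|^2\le D^2J(A,B)\qquad(A,B\in\mathcal X).
\end{equation}

\begin{theorem}\label{thm:dist}
As $n\to\infty$,
$$
\left(\tfrac14-o(1)\right)\log_2n\le\dist\big(\cS(\C^n)\big)^2\le\dist\big(M_n^+(\C)\big)^2\le\tfrac14\log_2n+3.
$$
The last inequality holds for every $n\geq1$.
\end{theorem}

The upper bound uses the Gaussian representation of $1/\det(A+B)$, as in \cite{Sra16}. The lower bound follows the method of Poincar\'e inequalities, which goes back to Enflo \cite{Enf}. The idea of comparing rank-one perturbations with generic ones was suggested by Eskenazis's work on the rank metric.

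\begin{proof}
In Steps 1 and 2, fix $A\neq B$ in $M_n^+(\C)$, with eigenvalues $\alpha_i$ and $\beta_j$ and orthonormal eigenbases $u_i$ and $v_j$. Put $w_{ij}=|\langle u_i,v_j\rangle|^2$ and
$$
b^2=\tr\big(A^{1/2}-B^{1/2}\big)^2=\sum_{i,j}w_{ij}\big(\sqrt{\alpha_i}-\sqrt{\beta_j}\big)^2.
$$

\step{1} We show that
\begin{equation}\label{eq:hell}
J(A,B)\ge\tfrac{\log2}{2}\,b^2.
\end{equation}
The Golden-Thompson inequality gives $\tr e^{-s(A+B)/2}\le\sum_{i,j}w_{ij}e^{-s(\alpha_i+\beta_j)/2}$. We combine this with the formula
$$
\eta(x)=\int_0^\infty\big(e^{-sx}-1+x(1-e^{-s})\big)\frac{\dd s}{s^2},
$$
in which the terms affine in $x$ do not contribute to $J$. The result is $J(A,B)\ge\sum_{i,j}w_{ij}J(\alpha_i,\beta_j)$. For scalars $\alpha,\beta\geq0$, not both zero, and $p=\alpha/(\alpha+\beta)$, Lin's inequality $h(p)\le2(\log2)\sqrt{p(1-p)}$ from \cite{Lin} gives
$$
J(\alpha,\beta)=\tfrac{\alpha+\beta}2\big(\log2-h(p)\big)\ge\tfrac{\log2}2\big(\sqrt\alpha-\sqrt\beta\big)^2.
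$$
This proves \eqref{eq:hell}.

\step{2} We construct the embedding. Let $g(t)=\delta(A+tI,B+tI)$ for $t>0$, let $\lambda_k$ be the eigenvalues of $(B+tI)^{-1}(A+tI)$, and put $y_k=(\lambda_k-1)^2/(4\lambda_k)$. Then $g(t)=\frac12\sum_k\log(1+y_k)$, and
$$
4\sum_ky_k=\sum_k(\lambda_k+\lambda_k^{-1}-2)=\sum_{i,j}w_{ij}\frac{(\alpha_i-\beta_j)^2}{(\alpha_i+t)(\beta_j+t)}\le\frac{b^2}t,
$$
because $(\alpha+t)(t+\beta)\ge t(\sqrt\alpha+\sqrt\beta)^2$. By concavity of the logarithm,
$$
g(t)\le\frac n2\log\left(1+\frac{b^2}{4nt}\right)\le\frac{b^2}{8t}.
$$
Therefore
$$
\int_0^{b^2}g(t)\dd t\le\frac{b^2}8\int_0^{4n}\log\left(1+\frac1x\right)\dd x\le a_nb^2,\qquad a_n:=\frac{1+\log(4n+1)}8.
$$
For $t\ge b^2$ we have $g(t)\le\frac18$, and so $g(t)\le2(1-e^{-g(t)})$. Define
$$
K(A,B)=a_nb^2+2\int_0^\infty\big(1-e^{-g(t)}\big)\dd t.
$$
By \eqref{eq:int}, \eqref{eq:hell} and $1-e^{-g}\le g$,
$$
J(A,B)\le K(A,B)\le\left(\frac{2a_n}{\log2}+2\right)J(A,B)\le\left(\tfrac14\log_2n+3\right)J(A,B).
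$$
For positive definite $C$, let $\gamma_C(z)=\pi^{-n/2}(\det C)^{1/2}e^{-\langle z,Cz\rangle/2}$. These are unit vectors in $L^2(\C^n)$, and $\langle\gamma_C,\gamma_{C'}\rangle=e^{-\delta(C,C')}$. Hence $K(A,B)=\|F(A)-F(B)\|^2$ for the map
$$
F(A)=\Big(\sqrt{a_n}\,A^{1/2},\ t\mapsto\gamma_{A+tI}-\gamma_{tI}\Big)
$$
into the direct sum of the Hilbert-Schmidt space and $L^2((0,\infty);L^2(\C^n))$. This proves the upper bound.

\step{3} We prove a Poincar\'e inequality. Let $1\le s\le r$ and $\varrho=1-s/r$. Let $X,Y$ be real $n\times r$ matrices with independent standard Gaussian entries, and let $u=(\xi_1,\dots,\xi_r)^T/\sqrt r$ with uniform random signs $\xi_a$, all independent. Put
$$
X'=\varrho X+\sqrt{1-\varrho^2}\,Y,\qquad X''=X(I-uu^T)+Yuu^T.
$$
We claim that every bounded measurable map $G$ from $\R^{n\times r}$ to a separable real Hilbert space $\mathcal H$ satisfies
\begin{equation}\label{eq:poincare}
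\E\|G(X)-G(X')\|^2\le(2s+3)\,\E\|G(X)-G(X'')\|^2.
\end{equation}

Let $\mathcal E=\R^n\otimes\R^r$, and identify the degree $d$ part of the Hermite expansion of $G$ isometrically with a tensor $G_d\in\mathcal E^{\otimes d}\otimes\mathcal H$. For an operator $0\le T\le I$ on $\mathcal E$, Mehler's formula \cite[Chapter 4]{Jan} states that
$$
\E\big\|G(X)-G\big(TX+(I-T^2)^{1/2}Y\big)\big\|^2=2\sum_{d\geq1}\big\langle G_d,(I-T^{\otimes d})G_d\big\rangle.
$$
The matrix $X'$ corresponds to $T=\varrho I$, and $X''$ corresponds to the projection $Q_u=I\otimes(I-uu^T)$. Fix $d\ge1$ and put $m=d/r$. Then
$$
1-\varrho^d\le\min(1,sm)\le(2s+3)\frac m{2+3m}.
$$
So \eqref{eq:poincare} follows once we show that
\begin{equation}\label{eq:gap}
I-\E\,Q_u^{\otimes d}\ge\frac m{2+3m}\,I.
\end{equation}

For an $r\times r$ matrix $C$, let $C^{(k)}$ denote $I\otimes C$ acting on the $k$th factor of $\mathcal E^{\otimes d}$. Put $N=\sum_k(uu^T)^{(k)}$ and $L_{ab}=\sum_ke_{ab}^{(k)}$, where the $e_{ab}$ are the matrix units. Then
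$$
N=mI+\frac1r\sum_{a<b}\xi_a\xi_b(L_{ab}+L_{ba}).
$$
Hence $\E N=mI$. Since $L_{ba}=L_{ab}^T$ and $(L+L^T)^2\le2(LL^T+L^TL)$, we also have
$$
\E N^2=m^2I+\frac1{r^2}\sum_{a<b}(L_{ab}+L_{ba})^2\le m^2I+\frac2{r^2}\sum_{a,b}L_{ab}L_{ba}.
$$
The last sum equals $drI+\sum_{k\ne l}U_{kl}$, where the unitary $U_{kl}$ swaps the $k$th and $l$th copies of $\R^r$. So it is at most $(dr+d^2)I$, and $\E N^2\le m(2+3m)I$.

The operator $N$ is a sum of commuting projections, and $Q_u^{\otimes d}$ is the projection onto its kernel. Thus $I-Q_u^{\otimes d}\ge2\lambda N-\lambda^2N^2$ for every real $\lambda$. Taking expectations with $\lambda=1/(2+3m)$ gives \eqref{eq:gap}.

\step{4} We prove the lower bound. Fix $s\ge1$, let $n$ be large, and take $r=\lfloor n/\log n\rfloor$. Suppose that $F$ satisfies \eqref{eq:bilip} on $\cS(\C^n)$. Then $F$ is continuous, so its range is compact. Let $P_X$ be the projection onto the column space of $X$, which has rank $r$ almost surely, and put $G(X)=\sqrt r\,F(P_X/r)$. By the homogeneity of $J$ and \eqref{eq:poincare},
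\begin{equation}\label{eq:compare}
\E J(P_X,P_{X'})\le(2s+3)D^2\,\E J(P_X,P_{X''}).
\end{equation}

The matrices $X$ and $X''$ agree on $u^\perp$, so their column spaces have at most one nonzero principal angle. By \eqref{eq:proj}, $J(P_X,P_{X''})\le\log2$.

The sines of the principal angles $\theta_1,\dots,\theta_r$ between $P_X$ and $P_{X'}$ are the singular values of
$$
(I-P_X)X'(X'^TX')^{-1/2}=\sqrt{1-\varrho^2}\,(I-P_X)Y(X'^TX')^{-1/2}.
$$
Here $X'$ is a standard Gaussian $n\times r$ matrix. Conditionally on $X$, the matrix $(I-P_X)Y$ has the singular values of a standard Gaussian $(n-r)\times r$ matrix. Since $r/n\to0$, with probability tending to one all singular values of both matrices are $(1+o(1))\sqrt n$ \cite[Theorem II.13]{DS}. On this event, uniformly in $k$,
$$
\sin^2\theta_k=(1+o(1))\frac{2s}r,\qquad\frac{1-\cos\theta_k}2=(1+o(1))\frac s{2r}.
$$
By \eqref{eq:proj} and $\log r\sim\log n$, we get $J(P_X,P_{X'})=(1+o(1))\frac s2\log n$ there. Inserting both estimates into \eqref{eq:compare} yields
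$$
\liminf_{n\to\infty}\frac{\dist(\cS(\C^n))^2}{\log_2n}\ge\frac s{4s+6}.
$$
Letting $s\to\infty$ completes the proof.
\end{proof}

In particular, the state space of an infinite-dimensional quantum system has no bi-Lipschitz embedding into a Hilbert space with respect to $\sqrt J$.

We note that the four-point embedding of Theorem \ref{thm:main} extends to the Jensen divergences
$$
J_f(A,B)=\tfrac12\tr f(A)+\tfrac12\tr f(B)-\tr f\left(\tfrac{A+B}2\right)
$$
on positive definite matrices whenever $f'$ is operator monotone on $(0,\infty)$. Indeed, Loewner's theorem gives $f''(x)=\beta+\int_{[0,\infty)}(x+t)^{-2}\dd\nu(t)$ with $\beta\ge0$ and a positive measure $\nu$. Hence
$$
J_f(A,B)=\tfrac\beta8\tr(A-B)^2+\int_{[0,\infty)}\delta(A+tI,B+tI)\dd\nu(t),
$$
and each term satisfies Schoenberg's criterion on four points. This covers the Jensen-Tsallis divergences of order $\alpha\in(0,2]$, whose metric property was derived from such representations in \cite{Sra21}.

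Operator convexity of $f$ is not sufficient, even for the triangle inequality, although this is asserted in \cite{Zha}. Take $f(x)=1/(1+x)$, let $P_\theta$ be the projection onto the line spanned by $(\cos\theta,\sin\theta)$, and put
$$
A=\theta^{-3}P_\theta,\qquad B=\theta^{-1}P_0,\qquad C=\theta^{-3}P_{-\theta}.
$$
As $\theta\downarrow0$, both eigenvalues of $(A+C)/2$ tend to infinity. Each of $A$, $B$, $C$, $(A+B)/2$ and $(B+C)/2$ has one eigenvalue tending to infinity and one tending to zero. So $J_f(A,C)\to1$, while $J_f(A,B)\to0$ and $J_f(B,C)\to0$. This does not affect the results of \cite{Zha} on the QJSD. Sra's problem \cite{Sra21} of characterizing the functions $f$ for which $\sqrt{J_f}$ is a metric is not settled here.

\end{document}
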